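\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Lot}{\otimes^{\mathrm L}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
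\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{Homological dimensions of perfections of varieties.\\
{\normalsize --- Sharp bounds and an application to coherence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be the perfection of the coordinate ring of an affine variety of dimension $d\geq1$ in characteristic $p$. By results of Bhatt--Scholze and Gabber, the global dimension of $B$ is at most $2d+1$. We prove that it always equals the weak dimension plus one. We determine the varieties for which the bound is attained, and show that the optimal bound for normal varieties is $2d$. For finite images and direct summands of smooth varieties, we identify the weak dimension with the cohomological dimension of the diagonal. Finally, we characterize the coherence of $B$ by homological dimensions. Over an uncountable field, $B$ is coherent if and only if its global dimension is $d+1$, and it is then stably coherent.
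\end{abstract}

\tableofcontents

\section*{Introduction}
We study what the homological dimensions of the perfection of a variety know about its singularities. Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X=\Spec(R)$ be a reduced affine $k$-scheme of finite type and of pure dimension $d\geq1$. By the theorem of Auslander, Buchsbaum and Serre, the global dimension of $R$ is $d$ if $X$ is smooth, and is infinite otherwise. The perfection
\[
 B:=R_{\perf}=\bigcup_{e\geq0}R^{1/p^e}
\]
behaves quite differently. B. Bhatt and P. Scholze proved that its global dimension is finite for every $X$, and an argument of O. Gabber gives the bounds
\begin{equation}\tag{$*$}\label{known}
 \wdim B\leq 2d,\qquad \gldim B\leq 2d+1
\end{equation}
for the weak and the global dimension (cf.\ \cite[\S11]{BS}). For smooth $X$ the two dimensions are $d$ and $d+1$. This leaves the problem of finding which values in between occur, and what they mean.

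Let us recall the earlier work. I. Aberbach and M. Hochster \cite{AH} constructed finite flat resolutions of radical ideals in perfect rings, and showed that absolute integral closures are usually not coherent. M. Asgharzadeh \cite{As1}, \cite{As2} computed the homological dimensions of perfect rings in several cases, including coherent rings and some singular rings of small dimension. K. Shimomoto \cite{Sh} called $R$ {\em $F$-coherent} when $B$ is coherent, and derived strong consequences for tight closure. As far as we know, no homological characterization of $F$-coherent rings has been given. Whether $F$-coherence passes from $R$ to $R[t]$ seems to have been unknown as well. For coherence of general rings, this fails by an example of Soublin \cite{So}.

Our first theorem concerns the values of the dimensions. Let $I_\Delta\subset R\otimes_kR$ be the ideal of the diagonal, and put
\[
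 c(X):=\max\bigl\{i\mid H^i_{I_\Delta}(R\otimes_kR)\neq0\bigr\}.
\]
We denote by $\widetilde X$ the normalization of $X$.

\begin{thmA}
 (i) We have $d\leq\wdim B\leq c(X)\leq2d$, and $\gldim B=\wdim B+1$.

 (ii) Suppose that $R$ is a subalgebra of a smooth $k$-algebra $S$, and that either $S$ is finite over $R$, or $R$ is a direct summand of the $R$-module $S$. Then $\wdim B=c(X)$.

 (iii) We have $\wdim B=2d$ if and only if $\widetilde X\times_X\widetilde X$ has an isolated point.

 (iv) If $X$ is normal, then $\wdim B\leq2d-1$, with equality if the local \'etale fundamental group at some closed point is non-trivial. Every integer in $[d,2d-1]$ is the weak dimension of the perfection of a normal toric variety of dimension $d$.
\end{thmA}

Part (ii) applies to curves, Stanley--Reisner rings, normal toric varieties, and tame or wild quotients of smooth varieties by finite groups. Our second theorem explains the smallest value.

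\begin{thmB}
 (i) The ring $B$ is coherent if and only if $\wdim B_\fp=\hgt\fp$ for every prime ideal $\fp$ of $R$.

 (ii) Suppose that $k$ is uncountable. Then the following are equivalent:
 \begin{itemize}
  \item[(a)] $B$ is coherent;
  \item[(b)] $\wdim B=d$;
  \item[(c)] $\gldim B=d+1$;
  \item[(d)] $R'_{\perf}$ is coherent for every smooth $R$-algebra $R'$;
  \item[(e)] $B[t_1,\dots,t_r]$ is coherent for every $r\geq0$.
 \end{itemize}

 (iii) The ring $B\otimes_kB$ is coherent if and only if $c(X)=d$.
\end{thmB}

Two points are not settled here. We do not know whether $\wdim B=c(X)$ for every $X$, and we do not know whether Theorem B (ii) holds over a countable field.

The difficulty in both theorems is that the maps $R^{1/p^e}\to R^{1/p^{e+1}}$ are not flat when $X$ is singular. Every finite level has infinite global dimension, and one has to decide which classes survive in the limit. For upper bounds, we use that the Koszul complexes on $f^{p^e}$ compute local cohomology as $e\to+\infty$, and give a flat resolution as $e\to-\infty$. Frobenius carries information from one end of this system to the other. For lower bounds, we use local cohomology modules of perfect algebras, whose Tor groups can be computed exactly.

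The paper is organized as follows. In \S1, we identify the cohomological dimension of an ideal with a flat dimension over the perfection. The statements of Theorem A on the weak dimension are proven in \S1 and \S2, and the one on the global dimension in \S3. In \S4, we prove a flatness criterion for rings of minimal weak dimension. We apply it to direct products in \S5, and obtain Theorem B.

\subsection*{Conventions}
Rings are commutative. An $\mathbb F_p$-algebra is {\em perfect} if its Frobenius is bijective. The notation $k$, $X$, $R$, $d$, $B$, $c(X)$ is fixed as above; $X$ need not be irreducible. We put $R_e:=R^{1/p^e}$, which is finite over $R$, and we identify $\Spec(B)$ with $X$ as a topological space. For a prime ideal $\fp$ of $R$, a module is {\em $\fp$-torsion} if each element is killed by a power of $\fp$. We write $\fd$ and $\pd$ for flat and projective dimensions. A {\em finite free complex} is a bounded complex of free modules of finite rank.

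\section{Preliminaries on perfect rings}
In this section, we collect the results that we use from the literature, and prove the upper bound for the weak dimension.

\begin{para}\label{facts}
We need the following three facts.

(a) If $P$ and $P'$ are perfect algebras over a perfect ring $C$, then $\Tor_i^C(P,P')=0$ for $i>0$ \cite[Lemma 3.16]{BS}. The ring $P\otimes_CP'$ is perfect.

(b) For a proper ideal $I$ of a noetherian ring $A$, let $\cd(I,A)$ be the largest $i$ such that $H^i_I(A)\neq0$. It is at most $\dim A$, and $H^i_I(M)=0$ for all $i>\cd(I,A)$ and all $A$-modules $M$. Hence $\cd(IA',A')=\cd(I,A)$ if $A$ is a direct summand of a noetherian $A$-algebra $A'$. The same equality holds if $A\subset A'$ is finite, since the cohomological dimension of a finitely generated module depends only on its support \cite[Theorem 2.2]{DNT}.

(c) For a domain $A$, let $A^+$ be its integral closure in an algebraic closure of its field of fractions. If $(A,\fm)$ is an excellent local domain of characteristic $p$, then $H^i_\fm(A^+)=0$ for $i\neq\dim A$, by Hochster and Huneke \cite{HH}. We put $R^+:=\prod_\fq(R/\fq)^+$, where $\fq$ runs over the minimal primes of $R$. This is a perfect integral extension of $B$. Since $X$ has pure dimension,
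\begin{equation}\label{plus}
 H^i_\fp(R^+_\fp)=0\qquad(i\neq\hgt\fp)
\end{equation}
for every prime ideal $\fp$ of $R$.
\end{para}

\begin{para}
Let $C$ be a perfect ring, and $f=(f_1,\dots,f_n)$ a sequence in $C$. For $a\in p^{\mathbb Z}$, let $K(f^a)$ be the Koszul complex on $f_1^a,\dots,f_n^a$, placed in homological degrees $[0,n]$. For $a\geq b$, we have a transition map $K(f^a)\to K(f^b)$. It is the tensor product of the maps which are the identity in degree $0$ and $f_j^{a-b}$ in degree $1$. The limit of the duals,
\[
 \varinjlim_{a\to\infty}K(f^a)^\vee,
\]
is the \v Cech complex computing $\RG_{(f)}(C)$. The limit in the other direction is described by the following lemma, which goes back to \cite{AH}.
\end{para}

\begin{lem}\label{koszul}
 The complex $\varinjlim_{a\to0}K(f^a)$ is a flat resolution of $C/\sqrt{(f)}$. In particular, $\fd_C\bigl(C/\sqrt{(f)}\bigr)\leq n$.
\end{lem}
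\begin{proof}
 The terms are flat. Let $n=1$. The image of the differential is $\bigcup_af^aC=\sqrt{(f)}$. If $xf^a=0$, then $xf^{a-a/p}=0$ because $C$ is reduced. Thus the differential is injective in the limit. The general case follows by induction, since the complex is a tensor product of $n$ such complexes and $C/\sqrt{(f_1)}$ is perfect.
\end{proof}

\begin{prop}\label{fdcd}
 Let $A$ be a reduced noetherian $\mathbb F_p$-algebra, and $I$ a proper ideal. Then
 \[
  \fd_{A_{\perf}}\bigl((A/I)_{\perf}\bigr)=\cd(I,A).
 \]
\end{prop}
\begin{proof}
 Put $C:=A_{\perf}$ and $\overline C:=(A/I)_{\perf}=C/\sqrt{IC}$, and let $f$ be a finite sequence generating $I$. Recall that morphisms in the derived category out of a finite free complex are homotopy classes of maps of complexes, and that they commute with filtered inductive limits in the target.

 Suppose $\cd(I,A)\leq c$. Then $\RG_I(C)$ is represented by a complex of free $C$-modules in cohomological degrees $\leq c$. Such a complex is the union of its finite free subcomplexes. Hence $K(f)^\vee\to\RG_I(C)$ factors through a finite free complex $Q$ in cohomological degrees $\leq c$. For large $a$, the morphism $Q\to\RG_I(C)$ lifts to $K(f^a)^\vee$ in such a way that the composition $K(f)^\vee\to Q\to K(f^a)^\vee$ is homotopic to the transition map. By duality, $K(f^a)\to K(f)$ factors up to homotopy through $Q^\vee$, which lies in homological degrees $\leq c$. Thus
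 \[
  H_i(K(f^a)\otimes_CM)\to H_i(K(f)\otimes_CM)
 \]
 is zero for all $i>c$ and all $C$-modules $M$. Since Frobenius is an automorphism of $C$, the same holds for $K(f^{a/p^e})\to K(f^{1/p^e})$ for every $e$. By Lemma \ref{koszul}, $\Tor_i^C(\overline C,M)=0$ for $i>c$.

 Conversely, suppose $\fd_C\overline C\leq c$. Take a resolution $0\to L_c\to\dots\to L_0$ of $\overline C$, with $L_c$ flat and the other terms free. Lift $K(f)\to\overline C$ to a map $K(f)\to L$. In degree $c$, this map factors through the finitely presented cokernel of $K(f)_{c+1}\to K(f)_c$. By Lazard's theorem \cite{La}, the map from this cokernel to $L_c$ factors through a free module $Q_c$ of finite rank. For $i=c-1,\dots,0$, choose a free submodule $Q_i\subset L_i$ of finite rank containing the images of $K(f)_i$ and $Q_{i+1}$. Then $K(f)\to\overline C$ factors through the finite free complex $Q$, which lies in homological degrees $[0,c]$.

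 By Lemma \ref{koszul}, some transition map $K(f)\to K(f^b)$ with $b<1$ factors through $Q$ up to homotopy. The complexes, the maps and the homotopy are defined over $A^{1/q}$ for some power $q\geq b^{-1}$ of $p$. Apply base change along $A^{1/q}\to A$, $x\mapsto x^{qp^e}$. We find that, for every $e\geq0$, the transition map $K(f^{qp^e})\to K(f^{bqp^e})$ of Koszul complexes {\em over $A$} factors up to homotopy through a finite free complex in degrees $[0,c]$. Taking duals and passing to the limit, we get $H^i_I(A)=0$ for $i>c$.
\end{proof}

\begin{cor}\label{upper}
 We have $\wdim B\leq\fd_{B\otimes_kB}(B)=c(X)\leq2d$.
\end{cor}
\begin{proof}
 The ring $R\otimes_kR$ is reduced of dimension $2d$, and its perfection is $B\otimes_kB$. Thus the equality follows from the proposition, and the last inequality from \ref{facts} (b). The first inequality follows from the usual reduction to the diagonal:
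 \begin{equation}\label{diagonal}
  \Tor_i^B(M,N)\cong\Tor_i^{B\otimes_kB}(B,M\otimes_kN).
 \end{equation}
\end{proof}

\section{The weak dimension}
We construct modules with non-zero Tor groups in high degrees. All the lower bounds come from the following computation.

\begin{lem}\label{kunneth}
 Let $C$ be a perfect ring. For $j=1,2$, let $P_j$ be a perfect $C$-algebra, and $\fa_j\subset P_j$ a finitely generated ideal such that $H^i_{\fa_j}(P_j)=0$ for $i\neq n_j$. Let $\fa$ be the ideal of $P_1\otimes_CP_2$ generated by $\fa_1$ and $\fa_2$. Then, for all $i$,
 \[
  \Tor^C_{n_1+n_2-i}\bigl(H^{n_1}_{\fa_1}(P_1),H^{n_2}_{\fa_2}(P_2)\bigr)
  \cong H^i_\fa(P_1\otimes_CP_2).
 \]
\end{lem}
\begin{proof}
 The \v Cech complex of $P_j$ on generators of $\fa_j$ is quasi-isomorphic to $H^{n_j}_{\fa_j}(P_j)[-n_j]$. Its terms are finite products of localizations of $P_j$, hence perfect $C$-algebras. By \ref{facts} (a), the derived tensor product of the two \v Cech complexes is their ordinary tensor product. This is the \v Cech complex of $P_1\otimes_CP_2$ on generators of $\fa$.
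\end{proof}

\begin{cor}\label{lower}
 Let $\fp$ be a prime ideal of $R$ of height $h$, and $\kappa$ the residue field of $B_\fp$. Then $\Tor_h^{B_\fp}(H^h_\fp(R^+_\fp),\kappa)\neq0$. In particular, $\wdim B_\fp\geq h$ and $\wdim B\geq d$.
\end{cor}
\begin{proof}
 Take $C=B_\fp$, $P_1=R^+_\fp$, $\fa_1=\fp P_1$, $P_2=\kappa$ and $\fa_2=0$. By (\ref{plus}), the lemma applies with $n_1=h$ and $n_2=0$. The group in question is $R^+_\fp\otimes_{B_\fp}\kappa$, which is non-zero since $R^+$ is an integral extension of $B$.
\end{proof}

\begin{thm}\label{formula}
 Let $R\subset S$ be as in Theorem {\normalfont A (ii)}, and put $Y:=\Spec(S)$. For a closed point $y=(y_1,y_2)$ of $Y\times_XY$, put $n(y):=\dim_{y_1}Y+\dim_{y_2}Y$. Then
 \[
  \wdim B=c(X)=\max\bigl\{n(y)-i\ \big|\ H^i_y\bigl((S\otimes_RS)_{\perf}\bigr)\neq0\bigr\},
 \]
 where the maximum is taken over all such $y$ and all $i$.
\end{thm}
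\begin{proof}
 Let $m$ be the number on the right. Since $S$ is smooth, $S_{\perf}$ is flat over $S$. So its local cohomology at $y_j$ is concentrated in degree $\dim_{y_j}Y$. Lemma \ref{kunneth} with $P_1=P_2=S_{\perf}$ gives $m\leq\wdim B$. By Corollary \ref{upper}, it remains to show $c:=c(X)\leq m$.

 The extension $R\otimes_kR\subset S\otimes_kS$ is finite or split. By \ref{facts} (b), $H^c_{I_\Delta}(S\otimes_kS)\neq0$. Take a closed point $y$ in its support; it lies in $Y\times_XY$. We use the following theorem of Lyubeznik \cite[Theorem 1.1]{Ly}: for an ideal $I$ of a regular local $\mathbb F_p$-algebra $(A,\fm)$ of dimension $n$, we have $H^{n-i}_I(A)=0$ if and only if Frobenius acts nilpotently on $H^i_\fm(A/I)$. It shows that Frobenius is not nilpotent on the artinian module $H^{n(y)-c}_y(S\otimes_RS)$. A locally nilpotent Frobenius action on such a module is nilpotent \cite[Proposition 1.11]{HS}. Hence some element is killed by no power of Frobenius. The inductive limit along Frobenius, which is $H^{n(y)-c}_y((S\otimes_RS)_{\perf})$, is therefore non-zero. Thus $c\leq m$.
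\end{proof}

For a quotient of a vector space by a finite linear group, the local cohomology along $Y\times_XY$ was studied combinatorially by Dufresne and Jeffries \cite{DJ}. The simplest case is enough to produce all the values in Theorem A (iv).

\begin{ex}\label{values}
 Let $1\leq r\leq d$, and let $\ell>1$ be prime to $p$. Let $\mu_\ell$ act on $Y=\mathbb A^r\times\mathbb A^{d-r}$ by scalars on the first factor. The quotient $X=Y/\mu_\ell$ is a normal toric variety. We claim that
 \[
  \wdim B=d+r-1.
 \]
 We have $(Y\times_XY)_{\mathrm{red}}=Z\times\mathbb A^{d-r}$, where $Z$ is a union of $\ell$ linear spaces of dimension $r$, any two of which meet only at the origin. Let $T$ be the perfection of the local ring of $Z$ at the origin. It is reduced of positive dimension, so $H^0_0(T)=0$. Its punctured spectrum is disconnected. A non-trivial idempotent on the punctured spectrum cannot come from an element $t\in T$, since one of $t$ and $1-t$ is a unit. Thus $H^1_0(T)\neq0$.

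 By the K\"unneth formula, the first non-zero local cohomology of the perfection of $Y\times_XY$ is in degree $1+d-r$ at the closed points of $\{0\}\times\mathbb A^{d-r}$. At the other closed points it is in degree $d$. The claim follows from Theorem \ref{formula}.
\end{ex}

\begin{prop}\label{maximal}
 The following are equivalent: {\normalfont(a)} $\wdim B=2d$; {\normalfont(b)} $c(X)=2d$; {\normalfont(c)} $\widetilde X\times_X\widetilde X$ has an isolated point.
\end{prop}
\begin{proof}
 By Corollary \ref{upper}, (a) implies (b). Assume (b). By \ref{facts} (b), there is a closed point $y$ of $\widetilde X\times\widetilde X$ whose complete local ring $A$ satisfies $H^{2d}_{I_\Delta}(A)\neq0$. As $\widetilde X\times\widetilde X$ is normal, $A$ is a domain of dimension $2d$. By the Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{Ha}, the top local cohomology of a complete local domain along an ideal $I$ vanishes unless $I$ is primary to the maximal ideal. Hence $y$ is an isolated point of $\widetilde X\times_X\widetilde X$.

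 Assume (c), and let $y=(y_1,y_2)$ be an isolated point. Put $P_j:=(\mathcal O_{\widetilde X,y_j})^+$, and let $\fa_j$ be generated by the maximal ideal of $\mathcal O_{\widetilde X,y_j}$. By \ref{facts} (c), Lemma \ref{kunneth} applies with $C=B$ and $n_1=n_2=d$. The subset $V(\fa)$ of $\Spec(P_1\otimes_BP_2)$ is the inverse image of $y$. It is non-empty, open and closed. So $H^0_\fa(P_1\otimes_BP_2)\neq0$, and (a) follows.
\end{proof}

\begin{prop}\label{pione}
 Suppose that $X$ is normal. Then $c(X)\leq2d-1$. Let $U$ be the punctured spectrum of the henselization $(R^h,\fm)$ of $R$ at a closed point. If $U$ has a connected finite \'etale covering of degree $>1$, then $\wdim B=c(X)=2d-1$.
\end{prop}
\begin{proof}
 The first assertion follows from Proposition \ref{maximal}, as $\widetilde X\times_X\widetilde X=X$.

 The ring $B^h:=B\otimes_RR^h$ is perfect and flat over $B$. An $\fm$-torsion $B^h$-module $M$ satisfies $M\otimes_BB^h\cong M$. Thus the Tor groups of two such modules over $B$ and over $B^h$ coincide. Put $P:=(R^h)^+$ and $T:=P\otimes_{B^h}P$. By Lemma \ref{kunneth}, it suffices to show $H^1_\fm(T)\neq0$.

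 Since $R^h$ is henselian, $P$ is local with residue field $k$. Hence $T$, which is integral over $R^h$, is local as well. Let $U^+$ be the inverse image of $U$ in $\Spec(P)$, and let $V\to U$ be the given covering. As $V$ is integral and normal, $U^+\to U$ factors through a surjection $U^+\to V$. The punctured spectrum of $T$ is homeomorphic to $U^+\times_UU^+$, so it maps onto $V\times_UV$. The latter is disconnected, because the diagonal is a proper open and closed subset. As in Example \ref{values}, this implies $H^1_\fm(T)\neq0$.
\end{proof}

\section{The global dimension}
In this section, we complete the proof of Theorem A. The point is that the Tor groups in the top degree can be arranged to be almost zero, while a finitely presented module which is almost zero vanishes.

\begin{lem}\label{almost}
 Let $M$ be a $B$-module, $n\geq1$ an integer, and $g\in R$ a non-zero-divisor. Suppose that the functor $\Tor_n^B(M,-)$ is non-zero, and is killed by $g^{1/p^e}$ for every $e$. Then $\pd_BM>n$.
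\end{lem}
\begin{proof}
 Suppose $\pd_BM\leq n$. By Eilenberg's trick, $M$ has a resolution $0\to F_n\to\dots\to F_0$ by free modules, possibly of infinite rank. We have
 \[
  \Tor_n^B(M,N)=\ker(F_n\otimes_BN\to F_{n-1}\otimes_BN).
 \]
 Fix a non-zero element of this kernel for some $N$. It involves finitely many basis vectors of $F_n$, say $r$ of them. On these vectors, the differential is a finite matrix $\phi\colon B^r\to B^s$. Let $H$ be the cokernel of the transpose of $\phi$. For every $B$-module $N'$, we get
 \[
  \Hom_B(H,N')=\ker(\phi\otimes N')\subset\Tor_n^B(M,N').
 \]
 Taking $N'=N$ shows that $H\neq0$. Taking $N'=H$ shows that every $g^{1/p^e}$ kills $H$.

 The $0$-th Fitting ideal $J$ of $H$ is thus a finitely generated proper ideal, and it contains $g^{r/p^e}$ for every $e$. Choose $e_0$ such that $R_{e_0}$ contains generators of $J$. Take a maximal ideal of $R_{e_0}$ containing them, and a minimal prime $\fq$ contained in it. There is a discrete valuation $v$, non-negative on $R_{e_0}/\fq$ and centered at this maximal ideal. It extends uniquely to the perfection, and we view it as a function on $B$. We have $v\geq1$ on $J$, and $v(g)<\infty$ since $g\notin\fq$. Then $v(g^{r/p^e})<1$ for large $e$, a contradiction.
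\end{proof}

The next lemma is a form of almost purity in characteristic $p$ (cf.\ \cite[\S3.5]{GR}). We give a direct proof.

\begin{lem}\label{different}
 There is a non-zero-divisor $g\in R$ such that $g^{1/p^e}\Tor_i^B(M,N)=0$ for all $e\geq0$, all $i>d$, and all $B$-modules $M$, $N$.
\end{lem}
\begin{proof}
 Since $X$ is generically smooth, we can choose $t_1,\dots,t_d\in R$ whose differentials generate $\Omega_{R/k}$ at each generic point. Put $A:=R\otimes_{k[t_1,\dots,t_d]}R$, and let $I$ be the kernel of the multiplication $A\to R$. The module $I/I^2=\Omega_{R/k[t_1,\dots,t_d]}$ is killed by a non-zero-divisor $h\in R$. By the determinant trick, there is $\epsilon\in A$ such that $\epsilon I=0$, and whose image $g$ in $R$ is a power of $h$.

 As $A_{\perf}$ is reduced, $\epsilon$ kills $\sqrt{IA_{\perf}}$, which is the kernel of $A_{\perf}\to B$. Thus multiplication by $g$ on $B$ factors as a composition of $B\otimes_kB$-linear maps
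 \[
  B\xrightarrow{\ \epsilon\ }A_{\perf}\to B.
 \]
 The ring $A_{\perf}$ is the quotient of $B\otimes_kB$ by the radical of the ideal generated by the $d$ elements $t_j\otimes1-1\otimes t_j$. By Lemma \ref{koszul}, its flat dimension is at most $d$. By (\ref{diagonal}), $g$ kills $\Tor_i^B(M,N)$ for $i>d$. Finally, the ideal of the elements which kill these groups for all $M$ and $N$ is stable under every automorphism of $B$, in particular under the inverse of Frobenius.
\end{proof}

\begin{thm}\label{global}
 We have $\gldim B=\wdim B+1$.
\end{thm}
\begin{proof}
 Put $n:=\wdim B$, so that $d\leq n\leq2d$. The inequality $\gldim B\leq n+1$ is an instance of a theorem of Jensen \cite{Je}. Indeed, $B$ is a countably generated module over the noetherian ring $R$. So every cyclic $B$-module has a resolution by free modules of countable rank. Its $n$-th syzygy is flat and countably presented, and hence has projective dimension at most $1$.

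 For the opposite inequality, we apply Lemma \ref{almost}. If $n>d$, take any $M$ of flat dimension $n$, and take $g$ from Lemma \ref{different}. If $n=d$, let $M$ be the residue field at a closed point, and let $g$ be a non-zero-divisor vanishing at this point. Then $\Tor_d^B(M,-)\neq0$ by Corollary \ref{lower}, and every $g^{1/p^e}$ kills $M$. In both cases $\pd_BM>n$.
\end{proof}

\begin{para}
{\bf Proof of Theorem A.} Part (i) consists of Corollaries \ref{upper} and \ref{lower} and Theorem \ref{global}. Part (ii) is Theorem \ref{formula}, and (iii) is Proposition \ref{maximal}. Part (iv) follows from Proposition \ref{pione} and Example \ref{values}. \qed
\end{para}

\section{Flatness and depth}
Throughout this section, we assume
\begin{equation}\tag{M}\label{minimal}
 \wdim B_\fp\leq\hgt\fp\quad\text{for every prime ideal $\fp$ of $R$.}
\end{equation}
We show that flat dimensions over $B$ are then bounded in terms of depth, as they are over a regular noetherian ring.

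\begin{lem}\label{depth}
 Let $P$ be a $B$-module, and $j\geq0$ an integer. Suppose that $H^i_\fp(P_\fp)=0$ for all $\fp$ and all $i<\hgt\fp-j$. Then $\fd_BP\leq j$.
\end{lem}
\begin{proof}
 We may assume $P\neq0$. Put $m:=\fd_BP$, which is finite. Take $N$ such that $\Tor_m^B(P,N)\neq0$, and let $\fp$ be an associated prime of this $R$-module. The functor $\Tor_m^B(P,-)$ is left exact and commutes with localization. For generators $x_1,\dots,x_s$ of $\fp$, the module $\Gamma_\fp(N_\fp)$ is the kernel of $N_\fp\to\bigoplus_lN_\fp[1/x_l]$. Hence
 \[
  \Tor_m^B\bigl(P,\Gamma_\fp(N_\fp)\bigr)=\Gamma_\fp\bigl(\Tor_m^B(P,N)_\fp\bigr)\neq0.
 \]
 So we may assume that $N$ is a $\fp$-torsion $B_\fp$-module. Then
 \[
  P\Lot_BN\cong\RG_\fp(P_\fp)\Lot_{B_\fp}N.
 \]
 The bounded complex $\RG_\fp(P_\fp)$ has cohomology only in degrees $\geq\hgt\fp-j$, and $N$ has flat dimension at most $\hgt\fp$ by (\ref{minimal}). Thus the right-hand side has cohomology only in degrees $\geq-j$, and $m\leq j$.
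\end{proof}

\begin{cor}\label{cm}
 We have $H^i_\fp(B_\fp)=0$ for all $\fp$ and all $i<\hgt\fp$.
\end{cor}
\begin{proof}
 By (\ref{plus}) and the lemma, $R^+$ is flat over $B$. It is faithfully flat, being an integral extension. For $i<\hgt\fp$, we have $H^i_\fp(B_\fp)\otimes_BR^+=H^i_\fp(R^+_\fp)=0$.
\end{proof}

For coherent $B$, the conclusion of the corollary is known from \cite{Sh}. We obtain it without assuming coherence, which allows us to use it in the next proof.

\begin{prop}\label{products}
 Every direct product of copies of $B$ is flat over $B$.
\end{prop}
\begin{proof}
 For an arbitrary $R$-module $L$, the following two conditions are equivalent:
 \begin{itemize}
  \item[(a)] $H^i_\fp(L_\fp)=0$ for all $\fp$ and all $i<\hgt\fp$;
  \item[(b)] $\Ext^i_R(R/\fp,L)=0$ for all $\fp$ and all $i<\hgt\fp$.
 \end{itemize}
 Indeed, let $E^\bullet$ be the minimal injective resolution of $L$. The least $i$ with $H^i_\fp(L_\fp)\neq0$ is the least $i$ with $\Ext^i_R(R/\fp,L)_\fp\neq0$, that is, the least $i$ such that the injective hull of $R/\fp$ occurs in $E^i$. Thus (b) implies (a). If (a) holds and $i<\hgt\fp$, then no prime containing $\fp$ is associated to $E^i$. So $\Hom_R(R/\fp,E^i)=0$, and (b) follows.

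 By Corollary \ref{cm}, $B$ satisfies these conditions, and (b) is stable under direct products. We conclude by Lemma \ref{depth} with $j=0$.
\end{proof}

\section{Application: Criteria for coherence}
We no longer assume (\ref{minimal}). In this section, we prove Theorem B. We use that coherence passes to localizations and descends along faithfully flat homomorphisms (cf.\ \cite[Chapter 2]{Gl}).

\begin{para}\label{Bi}
{\bf Proof of Theorem B (i).} By Corollary \ref{lower}, the condition in the statement is equivalent to (\ref{minimal}). By Chase's theorem \cite[Theorem 2.1]{Ch}, a ring is coherent if and only if every direct product of copies of it is flat. So (\ref{minimal}) implies coherence by Proposition \ref{products}.

Conversely, suppose that $B$ is coherent. We follow the argument of Auslander and Buchsbaum. It suffices to show $\pd M\leq\hgt\fp$ for a non-zero finitely presented $B_\fp$-module $M$. The local ring $B_\fp$ is coherent of finite weak dimension. So $M$ has a minimal finite free resolution $F_\bullet$, say of length $m$. We may assume $m\geq1$.

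The complex $\RG_\fp(B_\fp)$ is non-zero, as we see by tensoring with the residue field. Let $t\leq\hgt\fp$ be the least integer such that $H^t_\fp(B_\fp)\neq0$. The hypercohomology spectral sequence gives
\[
 H^{t-m}_\fp(M)\cong\ker\bigl(H^t_\fp(F_m)\to H^t_\fp(F_{m-1})\bigr).
\]
The entries of the matrix $F_m\to F_{m-1}$ lie in the maximal ideal of the noetherian local ring $(R_e)_\fp$ for some $e$. The non-zero torsion module $H^t_\fp(B_\fp)$ has a non-zero element killed by this ideal. Hence the kernel is non-zero, and $m\leq t\leq\hgt\fp$. \qed
\end{para}

To pass from the local conditions (\ref{minimal}) to a single global one, we specialize to very general points. This is the only step that needs $k$ to be uncountable.

\begin{lem}\label{specialize}
 If $k$ is uncountable, then $\wdim B\geq\wdim B_\fp+\dim R/\fp$ for every prime ideal $\fp$ of $R$.
\end{lem}
\begin{proof}
 Put $n:=\wdim B_\fp$ and $r:=\dim R/\fp$. Choose $t_1,\dots,t_r\in R$ algebraically independent modulo $\fp$, and put $A:=k[t_1,\dots,t_r]$. Choose finitely generated $B$-modules $M$, $N$ such that $\Tor_n^B(M,N)_\fp\neq0$, and put $T_i:=\Tor_i^B(M,N)$. Since $A\cap\fp=0$, the $A$-module $T_n$ is not torsion.

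 The modules $M$, $N$ and $T_i$ are countably generated over $R$. Each of them is thus the union of an increasing sequence of finitely generated $R$-submodules. By generic freeness, every successive quotient becomes free over $A[1/a]$ for some non-zero $a\in A$. Only countably many elements $a$ occur. As $k$ is uncountable, there is a maximal ideal $\fn$ of $A$ containing none of them. Then $M_\fn$, $N_\fn$ and the $(T_i)_\fn$ are free over $A_\fn$, and $(T_n)_\fn\neq0$. After a translation, we may assume $\fn=(t_1,\dots,t_r)$.

 Let $K$ be the Koszul complex on $t_1,\dots,t_r$ over $B$. For $L\in\{M,N,T_i\}$, the complex $K\otimes_BL$ is quasi-isomorphic to $L/\fn L$. It follows that
 \[
  (M/\fn M)\Lot_B(N/\fn N)\cong K\otimes_BK\otimes_B(M\Lot_BN),
 \]
 and that $H_n\bigl(K\otimes_B(M\Lot_BN)\bigr)\cong T_n/\fn T_n\neq0$. Now $K\otimes_BK$ is isomorphic to the Koszul complex on $t_1,\dots,t_r,0,\dots,0$, which has $K[r]$ as a direct summand. Therefore $\Tor^B_{n+r}(M/\fn M,N/\fn N)\neq0$.
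\end{proof}

\begin{para}
{\bf Proof of Theorem B (ii).} By \ref{Bi}, (a) implies (b). Since $\hgt\fp+\dim R/\fp=d$, Lemma \ref{specialize} shows that (b) implies (\ref{minimal}), and hence (a). Conditions (b) and (c) are equivalent by Theorem \ref{global}.

Assume (b), and let us prove (d). We may assume that $R'$ has pure relative dimension $r$. By the implication (b)$\Rightarrow$(a) for $R'$, it suffices to show $\wdim R'_{\perf}\leq d+r$. This is a local question, so we may assume that $R'$ is \'etale over $R[t_1,\dots,t_r]$.

For any ring $C$ and any $C[t]$-module $M$, the exact sequence
\[
 0\to C[t]\otimes_CM\to C[t]\otimes_CM\to M\to0
\]
shows that $\wdim C[t]\leq\wdim C+1$. The ring $B':=R[t_1,\dots,t_r]_{\perf}$ is a filtered union of polynomial rings in $r$ variables over $B$. Hence $\wdim B'\leq d+r$. The ring $R'_{\perf}$ is \'etale over $B'$, so each $R'_{\perf}$-module $M$ is a direct summand of $M\otimes_{B'}R'_{\perf}$. This gives the required bound.

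Finally, $B'$ is free over $B[t_1,\dots,t_r]$. Thus (d) implies (e) by descent, and (e) contains (a). \qed
\end{para}

\begin{para}
{\bf Proof of Theorem B (iii).} Suppose $c(X)=d$. The K\"unneth formula for local cohomology gives $c(X\times X)=2d$. This number is unchanged by an extension of $k$, and coherence descends along such an extension. So we may assume that $k$ is uncountable. By Corollaries \ref{upper} and \ref{lower} for $X\times X$, we have $\wdim(B\otimes_kB)=2d$. Hence $B\otimes_kB$ is coherent by Theorem B (ii).

Conversely, suppose that $B\otimes_kB$ is coherent. Then $B$ is coherent by descent. By \ref{Bi}, both $X$ and $X\times X$ satisfy (\ref{minimal}). View $B$ as a module over $B\otimes_kB$, supported on the diagonal. The point of the diagonal corresponding to a prime $\fp$ of $R$ has height $\hgt\fp+d$ in $X\times X$. By Corollary \ref{cm}, the local cohomology of $B$ at this point vanishes in degrees $<\hgt\fp$. Lemma \ref{depth}, applied to $X\times X$ with $j=d$, gives $\fd_{B\otimes_kB}(B)\leq d$. By Corollaries \ref{upper} and \ref{lower}, $c(X)=d$. \qed
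\end{para}

\end{document}
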